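\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{thm}
\def\ab{(\mathbf{ab})}
\def\dep{(\mathbf{dep})}
\def\ee{(\mathbf{ee})}
\def\te{(\mathbf{te})}
\def\tac{(\mathbf{tac})}
\def\TR{(\mathbf{tr})}
\def\coker{\operatorname{coker}}
\def\depth{\operatorname{depth}}
\def\Ext{\operatorname{Ext}}
\def\Hom{\operatorname{Hom}}
\def\Mat{\operatorname{Mat}}
\def\Pic{\operatorname{Pic}}
\def\Proj{\operatorname{Proj}}
\def\spec{\operatorname{Spec}}
\def\Tor{\operatorname{Tor}}
\def\ge{\geqslant}
\def\le{\leqslant}
\def\fa{\mathfrak{a}}
\def\m{\mathfrak{m}}
\def\p{\mathfrak{p}}
\def\cO{\mathcal{O}}
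\def\cV{\mathcal{V}}
\def\ff{\boldsymbol{f}}
\def\xx{\boldsymbol{x}}
\begin{document}
\title[Asymmetric vanishing of Ext over excellent isolated singularities]{Asymmetric vanishing of Ext modules over excellent and complete isolated singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Kimura, Lyle, Otake and Takahashi found local UFDs with an isolated singularity over which the vanishing of Ext is not symmetric and the depth formula fails. Their rings have nonreduced completions. For the same residue fields, we construct excellent Gorenstein UFDs with these properties in every dimension $d\ge2$, and complete ones in every dimension $d\ge4$. We also construct, in every positive dimension, a complete domain $R$ with an isolated singularity over which $\Ext_R^{>0}(M,R)=0$ does not force $M$ to be totally reflexive. For Cohen--Macaulay isolated singularities, we show that the depth formula fails over every field, including the finite ones. The key fact is that the tensor square of an AB ring need not be AB.
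\end{abstract}
\maketitle

\section{Introduction}

In what follows, rings are commutative and noetherian, modules are finitely generated, $k$ is a field, and $\otimes$ means $\otimes_k$. We study the following conditions on a local ring $R$, in which $M,N$ range over the nonzero $R$-modules.
\begin{itemize}
\item[$\ee$] If $\Ext_R^{\gg0}(M,N)=0$, then $\Ext_R^{\gg0}(N,M)=0$.
\item[$\te$] If $\Tor^R_{\gg0}(M,N)=0$, then $\Ext_R^{\gg0}(M,N)=0$.
\item[$\ab$] $R$ is an {\em AB ring}: it is Gorenstein, and for some fixed $n$, $\Ext_R^{\gg0}(M,N)=0$ implies $\Ext_R^{>n}(M,N)=0$.
\item[$\dep$] If $\Tor_{>0}^R(M,N)=0$, then $\depth(M\otimes_RN)=\depth M+\depth N-\depth R$.
\item[$\TR$] If $\Ext_R^{>0}(M,R)=0$, then $M$ is totally reflexive.
\item[$\tac$] The $R$-dual of an acyclic complex of finitely generated free modules is acyclic.
\end{itemize}

Suppose that $k$ is not algebraic over a finite field. Jorgensen and \c{S}ega \cite{JS4,JS5,JS6} found artinian Gorenstein $k$-algebras failing $\ab$ and $\ee$, and artinian $k$-algebras failing $\TR$. Kimura, Lyle, Otake and Takahashi \cite[Theorem 1.1, Corollaries 1.3 and 1.5]{KLOT} used a theorem of Heitmann \cite{He} to turn these into local domains with an isolated singularity, factorial in dimension at least two. This gave the first counterexamples to the depth formula. The completion of each of their domains is a power series ring over the original artinian algebra. It is thus singular at every prime, and the domain is not excellent.

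Our main result shows that excellent, and even complete, isolated singularities behave in the same way.

\begin{thm}\label{main}
Assume that $k$ is not algebraic over a finite field. In each of the following cases there is a $d$-dimensional Gorenstein local $k$-algebra $R$ of the stated kind, with residue field $k$ and an isolated singularity, which satisfies none of $\ee$, $\te$, $\ab$ and $\dep$.
\begin{enumerate}[\rm(1)]
\item $d\ge2$, and $R$ is an excellent unique factorization domain.
\item $d\ge4$, $R$ is essentially of finite type over $k$, and both $R$ and $\widehat R$ are unique factorization domains.
\item $d\ge1$, $R$ is essentially of finite type over $k$, and $\widehat R$ is a domain.
\end{enumerate}
In every case $\widehat R$ also has an isolated singularity and fails the four conditions.
\end{thm}

One cannot replace ``excellent'' by ``complete'' in (1). Over the complex numbers the exact range is as follows.

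\begin{cor}\label{sharp}
A $d$-dimensional complete Gorenstein local unique factorization domain with residue field $\mathbb C$ which has an isolated singularity and fails $\ee$ exists if and only if $d\ge3$. The same holds with $\ab$ or $\dep$ in place of $\ee$.
\end{cor}

It was claimed in \cite{Y} that generically Gorenstein rings satisfy $\tac$ and $\TR$. The examples of \cite{KLOT} refute this, but the case of excellent rings is left open in the final remark of that paper, and Lyle \cite[Section 2]{Ly} records it as still unknown. We settle it in the negative.

\begin{thm}\label{trmain}
Assume that $k$ is not algebraic over a finite field, and let $d\ge1$. There is a $d$-dimensional local ring $R$, essentially of finite type over $k$ and with residue field $k$, such that $R$ and $\widehat R$ are domains with an isolated singularity satisfying neither $\TR$ nor $\tac$. If $d\le4$, then $R$ can be chosen Cohen--Macaulay.
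\end{thm}

Adjoining variables gives complete Cohen--Macaulay normal domains failing $\TR$ in every dimension $d\ge2$.

The counterexamples to the depth formula in \cite{KLOT} need an element of infinite order in the residue field. For Cohen--Macaulay rings we remove this hypothesis. See \cite{KLS} for a general study of $\dep$ over such rings.

\begin{thm}\label{anyfield}
For every field $k$ and every $d\ge1$, there is a $d$-dimensional Cohen--Macaulay local ring $R$, essentially of finite type over $k$ and with residue field $k$, such that $R$ and $\widehat R$ are domains with an isolated singularity failing $\dep$. For $d=1$ one can take $\widehat R=k[\![t^9,t^{12},t^{15},t^{28},t^{35}]\!]$.
\end{thm}

Our proofs use neither Heitmann's theorem nor the rings of Jorgensen and \c{S}ega. We start from new artinian examples of the form $A\otimes A$. The hypothesis on $A$ is so mild that it holds for artinian reductions of cones over Lagrangian Grassmannians.

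Huneke and Jorgensen \cite[Section 6, Questions 2 and 3]{HJ} asked whether the AB property is preserved by tensor products over a field, and by localization. Lyle and Nasseh \cite{LN} recently answered the question on localization in the negative. Our artinian examples do the same for tensor products.

\begin{cor}\label{tensor}
If $k$ is not algebraic over a finite field, then $A=k[t^8,t^9,\dots,t^{14}]/(t^8)$ is an AB ring, while the local ring $A\otimes A$ is not.
\end{cor}

Section 2 deals with change of rings. Section 3 contains the homological computations over tensor squares, and Section 4 the geometric constructions. In Section 5 we prove the results above and state the two cases that we could not decide.

\section{Properties preserved under change of rings}

We begin by collecting the known facts that we need.

\begin{lem}\label{known}
Let $(R,\m)$ be a local ring and $x\in\m$ a regular element.
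\begin{enumerate}[\rm(1)]
\item If $R$ fails one of $\ee$, $\te$, $\TR$, then $R/(x)$ and every flat local extension of $R$ fail the same condition. If $R/(x)$ fails $\TR$, so does $R$ \cite[Propositions 2.4--2.6]{KLOT}.
\item One has $\ab\Rightarrow\ee$ \cite{HJ} and $\tac\Rightarrow\TR$ \cite[Theorem 1.4]{KLOT}. If $R$ is Gorenstein of positive dimension, then $\dep\Leftrightarrow\ab$ \cite[Theorem 1.2]{KLOT}.
\end{enumerate}
\end{lem}

We also need to pass the failure of $\ee$ from $R/(x)$ up to $R$. Put $q_R(M,N)=\sup\{n\mid\Tor_n^R(M,N)\ne0\}$. If $N$ has finite length, we write $N^\vee$ for its Matlis dual, so that $\Ext_R^n(M,N)\cong\Tor_n^R(M,N^\vee)^\vee$.

\begin{lem}\label{change}
Let $(R,\m,k)$ be a local ring, $x\in\m$ a regular element, and $M,N$ nonzero modules over $\overline R=R/(x)$.
\begin{enumerate}[\rm(1)]
\item If $q_{\overline R}(M,N)<\infty$, then $q_R(M,N)=q_{\overline R}(M,N)+1$.
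\item If $x\notin\m^2$, $N$ has finite length and $q_{\overline R}(M,N)=\infty$, then $q_R(M,N)=\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
Assertion (1) is read off from the change of rings sequence, which is natural in $N$:
$$
\cdots\to\Tor_n^R(M,N)\to\Tor_n^{\overline R}(M,N)\xrightarrow{\chi}\Tor_{n-2}^{\overline R}(M,N)\to\Tor_{n-1}^R(M,N)\to\cdots.
$$
Let $x\notin\m^2$. By a theorem of Nagata \cite[Proposition 3.3.5]{Av}, the Poincar\'e series of $M$ over $R$ is $1+t$ times that over $\overline R$. Hence $\chi=0$ when $N=k$. Given an exact sequence $0\to N'\to N\to k\to0$, the image of $\chi$ on $\Tor^{\overline R}(M,N)$ therefore comes from $\Tor^{\overline R}(M,N')$. By induction, $\chi^\ell=0$ when $N$ has length $\ell$. If $q_R(M,N)$ is finite, then $\chi$ is also surjective in all large degrees, so $q_{\overline R}(M,N)$ is finite.
\end{proof}

\begin{rem}
Over a Gorenstein ring, $\ee$ and $\te$ can be tested on modules of finite length: replace each module by a high syzygy modulo a system of parameters, as in \cite[Lemma 2.3]{KLOT}. So Lemma \ref{change} shows that both conditions pass from $R$ to $R/(x)$ for a regular element $x\in\m\setminus\m^2$. This answers the question in \cite[Remark 2.12]{KLOT}.
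\end{rem}

\section{On a question of Huneke and Jorgensen and the tensor square}

We regard a $k$-algebra $A$ as an $A\otimes A$-module through multiplication. Our first example works over any field.

\begin{prop}\label{short}
Let $B=k\oplus V$ with $V^2=0$ and $2\le\dim_kV<\infty$. There is a $B\otimes B$-module $N$ with $q_{B\otimes B}(B,N)=1$.
\end{prop}

\begin{proof}
Put $\Lambda=B\otimes B$, take linearly independent $x,y\in V$, and consider $a=(x\otimes1,y\otimes1)$ and $b=(1\otimes x,1\otimes y)$ in $\Lambda^2$. Then $\Lambda a\cong k\otimes B$ and $\Lambda b\cong B\otimes k$.

Suppose that $(\alpha+1\otimes v)a=(\beta+w\otimes1)b$ with $\alpha,\beta\in k$ and $v,w\in V$. Then $\alpha=\beta=0$, $x\otimes v=w\otimes x$ and $y\otimes v=w\otimes y$. Thus $v\in kx\cap ky=0$. Hence $\Lambda a\cap\Lambda b=0$.

Set $N=\Lambda^2/(\Lambda a\oplus\Lambda b)$. As $B$ is free over each factor of $\Lambda$, we have $\Tor_{>0}^\Lambda(B,\Lambda a\oplus\Lambda b)=0$. So $\Tor_{>1}^\Lambda(B,N)=0$, and $\Tor_1^\Lambda(B,N)$ is the kernel of the map $k^2\to B^2$ sending both basis vectors to $(x,y)$. This kernel is nonzero.
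\end{proof}

Next let $(A,\m_A,k)$ be an artinian local $k$-algebra, and let $V\subseteq\m_A$ be a subspace with $V^2=0$ and $V\cap\m_A^2=0$. The subalgebra $B=k\oplus V$ admits a retraction $\pi:A\to B$, obtained by killing $\m_A^2$ and a complement of $V$ in $\m_A/\m_A^2$.

Any linear map $\rho:V\to\Mat_r(V)$ extends to an algebra homomorphism $B\to\Mat_r(B)$. Let $N_\rho$ be $A^r$, with $a\otimes a'\in A\otimes A$ acting as the matrix $a\cdot\rho(\pi(a'))$. Put $W=k^r$, so that $\rho(v)w\in W\otimes V$ for $v\in V$ and $w\in W$. For $n\ge1$ define endomorphisms of $W\otimes V^{\otimes n}$ by
$$
T_n(w\otimes u_1\otimes\cdots\otimes u_n)=\rho(u_n)w\otimes u_1\otimes\cdots\otimes u_{n-1},\qquad D_n=1+(-1)^nT_n.
$$
The next lemma combines two standard devices: the trace property of Hochschild homology, and its computation for algebras with radical square zero.

\begin{lem}\label{hh}
For all $n\ge1$ one has $\Tor_n^{A\otimes A}(A,N_\rho)\cong\ker D_n\oplus\coker D_{n+1}$ as vector spaces.
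\end{lem}

\begin{proof}
The action on $N_\rho$ factors through $1\otimes\pi:A\otimes A\to A\otimes B$. A free resolution of $A$ over $A\otimes A$ splits over the second factor, so its base change along $1\otimes\pi$ resolves $B$. Let $E$ be $B^r$ with $b\otimes b'$ acting as $b\rho(b')$. A free resolution of $E$ over $B\otimes B$ splits over the first factor, so its base change to $A\otimes B$ resolves $N_\rho$. As $\pi$ is the identity on $B$, we obtain
$$
\Tor^{A\otimes A}(A,N_\rho)\cong\Tor^{A\otimes B}(B,N_\rho)\cong\Tor^{B\otimes B}(B,E).
$$
The last term is the homology of the normalized Hochschild complex, whose $n$th term is
$$
E\otimes V^{\otimes n}=(W\otimes V^{\otimes n})\oplus(W\otimes V^{\otimes(n+1)}).
$$
Since $V^2=0$, only the two outer faces contribute to the differential. It vanishes on the second summand, and maps the first summand by $D_n$ to the second summand in degree $n-1$.
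\end{proof}

When $A$ is Gorenstein, Matlis duality transposes the matrices $\rho(v)$. This can change the eigenvalues of $T_n$, and that is the source of the asymmetry.

\begin{thm}\label{key}
Assume that $k$ is not algebraic over a finite field, that $A$ is Gorenstein, and that $\dim_kV=3$. Then there is an $A\otimes A$-module $N$ such that
$$
\Tor_{>0}^{A\otimes A}(A,N)=0,\qquad\Tor_n^{A\otimes A}(A,N^\vee)\ne0\ \text{ for all positive }n\equiv1\pmod{12}.
$$
\end{thm}

\begin{proof}
There are $\lambda_1,\lambda_2\in k^\times$ with $\lambda_1+\lambda_2=1$ and a discrete valuation ring $O\subseteq k$ whose maximal ideal contains $\lambda_1^{-1}$ and $\lambda_2^{-1}$. In characteristic zero, take $\lambda_1=\lambda_2=1/2$ and $O=\mathbb Z_{(2)}$. In characteristic $p$, take $t\in k$ transcendental over $\mathbb F_p$, and put $\lambda_1=t$, $\lambda_2=1-t$ and $O=\mathbb F_p[t^{-1}]_{(t^{-1})}$.

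Let $C$ be the companion matrix of $z^2+z+1$, or of $z^2+1$ if the characteristic is $3$. Then $C^{12}=1$, and neither $1$ nor $-1$ is an eigenvalue of $C$. Take a basis $v_0,v_1,v_2$ of $V$, and let $N=N_\rho$ with
$$
\rho(v_0)=v_0C,\qquad
\rho(v_1)=\lambda_1\begin{pmatrix}v_1&v_2\\0&0\end{pmatrix},\qquad
\rho(v_2)=\lambda_2\begin{pmatrix}0&0\\v_1&v_2\end{pmatrix}.
$$
We write $e_1,e_2$ for the standard basis of $W$, and we write tensors in the $v_i$ as words.

The map $T_1$ is $C$ on $W\otimes v_0$, and it sends $e_i\otimes v_j$ to $\lambda_je_j\otimes v_i$ for $i,j\in\{1,2\}$. So $T_1$ is invertible, and hence so is $T_n$: its inverse applies $T_1^{-1}$ to $W$ and the first letter, and then moves that letter to the end. The space $W\otimes V^{\otimes n}$ is the direct sum of two $T_n$-stable subspaces, namely $W\otimes v_0^n$ and the subspace $U$ given by the remaining words. On the former, $T_n$ acts as $C$, so $D_n$ is bijective there.

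On $U$, the matrix of $T_n^{-1}$ has entries in $O$. Modulo the maximal ideal of $O$, it kills each word beginning with $v_1$ or $v_2$, and it moves an initial $v_0$ to the end. This reduction is nilpotent, so $\det(T_n^{-1}|_U\pm1)$ is a unit of $O$. Thus $D_n$ is bijective for all $n\ge1$, and Lemma \ref{hh} gives the first assertion.

As $A$ is Gorenstein, $N^\vee\cong\Hom_A(A^2,A)\cong N_{\rho'}$, where $\rho'(v)$ is the transpose of $\rho(v)$. Let $T'_n,D'_n$ be the corresponding operators. We have $\rho'(v_j)e_j=\lambda_j(e_1\otimes v_1+e_2\otimes v_2)$ for $j=1,2$. Let $n\equiv1\pmod{12}$ and $\xi=\sum_{j=1}^2e_j\otimes v_jv_0^{n-1}$. Then
$$
(T'_n)^i\xi=\sum_{j=1}^2({}^tC)^ie_j\otimes v_0^iv_jv_0^{n-1-i}\quad(0\le i<n),\qquad(T'_n)^n\xi=(\lambda_1+\lambda_2)\xi=\xi.
$$
Since $n$ is odd, $D'_n=1-T'_n$. It kills the nonzero element $\sum_{i<n}(T'_n)^i\xi$, and Lemma \ref{hh} finishes the proof.
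\end{proof}

From now on, local conditions and homological statements about a positively graded $k$-algebra refer to its localization at the homogeneous maximal ideal, which we denote by $\m$.

\begin{dfn}
Let $k$ be a field not algebraic over a finite field. A positively graded Gorenstein $k$-algebra $G$ is {\em admissible} if it has a homogeneous system of parameters $\xx$, linearly independent modulo $\m^2$, such that the maximal ideal of $A=G/(\xx)$ contains a $3$-dimensional subspace $V$ with $V^2=0$ and $V\cap\m_A^2=0$.
\end{dfn}

\begin{cor}\label{square}
Let $G$ be admissible and $S=G\otimes G$. There is an $S$-module $N$ of finite length with $q_S(A,N)<\infty$ and $q_S(A,N^\vee)=\infty$. In particular, $S$ satisfies neither $\ee$ nor $\te$.
\end{cor}

\begin{proof}
The ring $A\otimes A$ is the quotient of $S$ by the regular sequence $\xx\otimes1,1\otimes\xx$, which is linearly independent modulo $\m^2$. So Theorem \ref{key} and Lemma \ref{change} give $N$. As $A^\vee\cong A$, we have $\Ext_S^{\gg0}(N,A)=0=\Tor^S_{\gg0}(A,N)$, whereas $\Ext_S^n(A,N)\ne0$ for infinitely many $n$.
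\end{proof}

Linking the diagonal converts this asymmetry into a failure of $\TR$.

\begin{prop}\label{link}
Let $G$ be admissible and $S=G\otimes G$. Let $T$ be a quotient of $S$ by an $S$-regular sequence. Let $D$ be a quotient of the $S$-algebra $G$ by a $G$-regular sequence. Assume that $D=T/\fa$ for an ideal $\fa$ and that $\dim D=\dim T$. Put $L=T/(0:_T\fa)$.
\begin{enumerate}[\rm(1)]
\item The ring $L$ is Cohen--Macaulay of dimension $\dim T$ and fails $\TR$.
\item Suppose that $T$ is an artinian quotient of $Q=S/(\ff)$, where $\ff$ is a regular sequence and $\dim Q>0$. Write $L=Q/J$. Then every local $Q$-algebra $R$ which is isomorphic as a module to $Q\oplus J^{\oplus r}$, with $r\ge1$, fails $\TR$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $N$ as in Corollary \ref{square}, and let $P,P'$ be minimal free resolutions of $N,N^\vee$ over $S$. The only cohomology of $\Hom_S(P',S)$ is $\Ext_S^{\dim S}(N^\vee,S)\cong N$. So there is a quasi-isomorphism from $P$ to a shift of $\Hom_S(P',S)$. Its cone $F$ is an acyclic complex of finitely generated free modules, and it is totally acyclic since $S$ is Gorenstein. At a nonmaximal prime both $P$ and $P'$ become contractible, and so does $F$. For an $S$-module $E$ put
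$$
h(E)=\sup\{i\mid H_i(F\otimes_SE)\ne0\},\qquad h'(E)=\sup\{i\mid H^i(\Hom_S(F,E))\ne0\}.
$$
All these homology modules have finite length. The following rules result from total acyclicity, long exact sequences and Matlis duality, respectively.
\begin{enumerate}[\rm(a)]
\item If $E$ has finite projective dimension, then $h(E)=h'(E)=-\infty$.
\item If $x\in\m$ is $E$-regular, then $h(E/xE)=h(E)+1$ and $h'(E/xE)=h'(E)$.
\item If $E$ has finite length, then $h'(E)=h(E^\vee)$.
\end{enumerate}
Up to shifts, $F\otimes_SA$ computes $\Tor^S(N,A)$ in high degrees and $\Ext_S(N^\vee,A)\cong\Tor^S(N^\vee,A)^\vee$ in low degrees. Hence $h(A)$ is an integer. By (b), so are $h(G)$ and $h(D)$.

We claim that a module-finite local $S$-algebra $\Gamma$ with $h'(\Gamma)<h(\Gamma)<\infty$ fails $\TR$. Put $X=F\otimes_S\Gamma$, $s=h(\Gamma)$ and $M=\coker(X_{s+1}\to X_s)$. Then $X_{\ge s}$ resolves $M$, and $H^i(\Hom_\Gamma(X,\Gamma))=0$ for $i\ge s$. The vanishing for $i>s$ gives $\Ext_\Gamma^{>0}(M,\Gamma)=0$. The vanishing for $i=s$ shows that every homomorphism $M\to\Gamma$ factors through $M\to X_{s-1}$, and hence kills the nonzero submodule $H_s(X)$. Thus $M$ is not torsionless, which proves the claim.

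(1) Both $D$ and $\fa$ are maximal Cohen--Macaulay over the Gorenstein ring $T$, and $\fa\ne0$ as $h(D)\ne h(T)$. Since $D$ is Gorenstein, $\Hom_T(D,T)\cong D$. Dualizing $0\to\fa\to T\to D\to0$ therefore gives an exact sequence $0\to D\to T\to L\to0$ of maximal Cohen--Macaulay $T$-modules. Modulo a system of parameters of $T$ we get an exact sequence $0\to\overline D\to\overline T\to\overline L\to0$. As $\overline D^\vee\cong\overline D$, the integer $q=h(\overline D)$ equals $h'(\overline D)$. By (a),
$$
h(\overline L)=q+1,\qquad h'(\overline L)=q-1.
$$
So $\overline L$ fails $\TR$ by the claim, and so does $L$ by Lemma \ref{known}.

(2) Here $L=\overline L$. The sequence $0\to J\to Q\to L\to0$ and (a) give $h(J)=h'(J)=q$, so $h(R)=h'(R)=q$. A $Q$-regular element $x\in\m$ is $R$-regular, and $h'(R/xR)=q<q+1=h(R/xR)$. We conclude as in (1).
\end{proof}

\section{Isolated singularities and factoriality}

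We first produce admissible algebras that are smooth in arbitrarily high codimension.

\begin{lem}\label{lg}
Assume that $k$ is not algebraic over a finite field. There are admissible standard graded algebras $G$ of arbitrarily large dimension such that $\Proj G$ is smooth, $S=G\otimes G$ is a geometrically integral unique factorization domain, and $\Proj S$ is a rational variety.
\end{lem}

\begin{proof}
Let $n\ge4$, let $X$ be the variety of Lagrangian subspaces of the symplectic space $k^{2n}$, and let $G$ be the section ring of the Pl\"ucker line bundle. It has dimension $e=\binom{n+1}2+1$. In every characteristic $G$ is standard graded, normal and Cohen--Macaulay \cite{RR,Ra}. The Pl\"ucker bundle generates $\Pic X$, so $G$ is factorial, and hence Gorenstein \cite[Corollary 3.3.19]{BH}.

The big cell of $X$ consists of the row spaces of the matrices $(1\mid Z)$ with $Z=(z_{ij})$ symmetric. Let $p,p_{ij},p'_{ij}\in G_1$ be the Pl\"ucker coordinates, up to sign, that restrict to $1$, $z_{ij}$ and $z_{11}z_{ij}-z_{1i}z_{1j}$. Then
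$$
p_{1i}p_{1j}=p_{11}p_{ij}-pp'_{ij}\qquad(2\le i,j\le n).
$$
The elements $p,p_{11}$ are nonassociate primes, so they form a regular sequence. As $k$ is infinite, we can extend it by general linear forms to a system of parameters $\xx$. The elements $p$, $p_{ij}$ $(i\le j)$, $p'_{22},p'_{33},p'_{44}$ are linearly independent, so $\dim_kG_1\ge e+3$. Hence $p_{12},p_{13},p_{14}$ remain independent modulo $\xx$. By the displayed relation they span a space $V$ with $V^2=0$. Thus $G$ is admissible.

The ring $G$ remains factorial over $\overline k$, so $G$ and $G/(p)$ are geometrically integral. Hence $S$ is geometrically integral and $p\otimes1$ is a prime element. Inverting it gives $G[p^{\pm1},z_{ij}]$, where $p$ and the $z_{ij}$ $(i\le j)$ are now variables over $G$. So $S$ is factorial by Nagata's criterion. Inverting $1\otimes p$ as well shows that $\Proj S$ is rational.
\end{proof}

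The next lemma holds over every field.

\begin{lem}\label{cut}
Let $G$ be a positively graded $k$-algebra, $A$ a graded artinian quotient of $G$, and $S=G\otimes G$. Let $\mathfrak b$ be the kernel of $S\to A\otimes A$.
\begin{enumerate}[\rm(1)]
\item Suppose that $G$ is standard graded and Cohen--Macaulay of dimension $e\ge2$, with $\Proj G$ smooth. There is a regular sequence of forms $f_1,\dots,f_{2e-1}\in\mathfrak b$ such that, for $1\le d\le e$, the $d$-dimensional ring $Q_d=S/(f_1,\dots,f_{2e-d})$ has smooth $\Proj$. For $d\ge2$, the ring $Q_d$ and its completion are normal domains with an isolated singularity.
\item Suppose that $G=k[H]$ for a numerical semigroup $H$, and $A=G/(t^a)$ with $0\ne a\in H$. Let $b\in a+H$ be coprime to $a$. Then $f=t^b\otimes1-1\otimes t^a$ is a regular element lying in $\mathfrak b$, and $S/(f)\cong k[aH+bH]$.
\end{enumerate}
\end{lem}

\begin{proof}
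(1) The scheme $\Proj S$ is smooth outside a closed set $Z$ of dimension $e-1$, the union of two copies of $\Proj G$. Choose the $f_j$ successively, of large degree, so that $f_j$ cuts $V(f_1,\dots,f_{j-1})\setminus Z$ in a smooth divisor and vanishes on no component of $V(f_1,\dots,f_{j-1})\cap Z$. This is possible by Bertini's theorem if $k$ is infinite. If $k$ is finite, use Poonen's version \cite[Theorem 1.2]{Po}, which allows one to prescribe nonvanishing at finitely many closed points. The dimension drops at each step, and after $e$ steps nothing of $Z$ remains. The last assertion follows from excellence and Serre's criterion.

(2) The ring $S$ is a Cohen--Macaulay domain of dimension two, and $S/(f,t^a\otimes1)=A\otimes A$. So $t^a\otimes1$ is regular on $S/(f)$. Inverting it gives $k[u^{\pm1},v^{\pm1}]/(u^b-v^a)\cong k[t^{\pm1}]$, with $u\mapsto t^a$ and $v\mapsto t^b$. The image of $S/(f)$ is $k[aH+bH]$.
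\end{proof}

The next proposition adapts Grothendieck's Lefschetz argument \cite[Expos\'es XI, XII]{SGA}; part (2) goes back to Danilov \cite{Da}. We include a proof, since our ambient variety is singular.

\begin{prop}\label{lef}
Let $R$ be a standard graded Cohen--Macaulay $k$-algebra with $X=\Proj R$ smooth.
\begin{enumerate}[\rm(1)]
\item Suppose that $\dim R\ge4$ and that $R$ is the quotient of a standard graded Cohen--Macaulay unique factorization domain $S$ by a regular sequence of forms. Then $\cO_X(1)$ generates $\Pic X$.
\item If $\dim R\ge3$ and $\cO_X(1)$ generates $\Pic X$, then $\widehat R$ and $R_\m$ are unique factorization domains.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $Q$ be a standard graded Cohen--Macaulay algebra. Call an open subset of $\Proj Q$ {\em large} if its complement is defined by a proper homogeneous ideal of height at least $4$. Let $t\in Q$ be a regular form of degree $\delta>0$, and let $L$ be a line bundle on a large open set $W\subseteq\Proj Q/(t)$. We show that $L$ extends to a large open subset of $\Proj Q$. This suffices: by induction a line bundle on $X$ then extends to an open subset of $\Proj S$, where it is some $\cO(j)$ because $S$ is factorial.

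Let $\fa$ be an ideal of height at least $4$ defining the complement of $W$, and write $H^i_*(-)=\bigoplus_jH^i(W,-(j))$. We have $H^2_*(\cO_W)=H_\fa^3(Q/(t))=0$. So $L=L_1$ lifts to compatible line bundles $L_n$ on the thickenings of $W$ in $\Proj Q/(t^n)$. For $\p\not\supseteq\fa$ we have $\depth(Q/(t))_\p+\operatorname{ht}((\fa+\p)/\p)\ge4$. Hence $H^0_*(L)$ and $H^1_*(L)$ are finitely generated, by Grothendieck's finiteness theorem \cite[Theorem 9.5.2]{BS}.

Let $\partial_n:H^0_*(L_n)\to H^1_*(L)$ be the connecting map of $0\to L(-n\delta)\to L_{n+1}\to L_n\to0$. Since $\partial_{n+1}(t\sigma)=\partial_n(\sigma)$, the images of the $\partial_n$ increase, and so they are constant from some $n_0$ on. Thus, for $n>n_0$, any homogeneous section of $L_n$ lifts to $L_{n+1}$ after subtracting an element of $t^{n-n_0}H^0_*(L_{n_0})$. These corrections converge $t$-adically. Therefore each element of $H^0_*(L_{n_0+1})$ agrees modulo $t$ with an element of
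$$
M=\bigoplus_j\varprojlim_nH^0(W,L_n(j)).
$$
As $\cO(1)$ is ample, it follows that $M$ generates $L$.

The element $t$ is regular on $M$, the quotient $M/tM$ embeds in $H^0_*(L)$, and $M$ vanishes in low degrees. So $M$ is finitely generated, and $M/tM$ induces $L$ on $W$. Consequently the open set $W'\subseteq\Proj Q$ on which $M$ is invertible contains $W$. Cutting the cone over the complement of $W'$ by $t$ lowers its dimension by at most one, so $W'$ is large.

(2) The ring $\widehat R$ is normal. The blow-up $Y$ of its maximal ideal is regular, and the exceptional divisor is $X$, with conormal bundle $\cO_X(1)$. Suppose that a line bundle on $Y$ is trivial on $X$. As $H^1(X,\cO_X(j))=0$ for all $j$, a trivializing section lifts to all thickenings of $X$, and then to $Y$ by the theorem on formal functions. So $\Pic Y\to\Pic X$ is injective, and the class of $X$ generates $\Pic Y$. The class group of $\widehat R$ is therefore $\Pic(Y\setminus X)=0$. Factoriality descends from $\widehat R$ to $R_\m$.
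\end{proof}

To reach dimensions two and three without enlarging the residue field, we use a valuation ring with a large fraction field. In characteristic $p$, excellence forces inseparable extensions. We arrange them as in Mac Lane's example of an inseparable extension that adds no algebraic elements.

\begin{lem}\label{dvr}
Let $K=k(y_1,\dots,y_c)$ be a rational function field, and put $s=y_1$. There is an excellent discrete valuation ring $\cV\supseteq k[y_1,\dots,y_c]$ with maximal ideal $s\cV\ni y_2,\dots,y_c$ and residue field $k$, whose fraction field $K'$ has the following property. For every smooth projective geometrically integral $K$-variety $X$ with a rational point, the map $\Pic X\to\Pic X_{K'}$ is surjective.
\end{lem}

\begin{proof}
We construct $K'$ inside $k(\!(s)\!)$ and put $\cV=K'\cap k[\![s]\!]$. This is a discrete valuation ring with completion $k[\![s]\!]$, so it is excellent once $k(\!(s)\!)/K'$ is separable. Let $k_0$ be the prime field. Series in $k_0[\![s]\!]$ that are algebraically independent over $k_0(s)$ remain so over $k(s)$, by linear disjointness. In characteristic zero, choose such series $y_2,\dots,y_c\in sk_0[\![s]\!]$ and take $K'=K$.

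Let the characteristic be $p>0$. For $y_i\in s\mathbb F_p[\![s]\!]$ and a power $q$ of $p$, write uniquely
$$
y_i=\sum_{0\le w<q}s^wy_{i,q,w}^q\qquad(y_{i,q,w}\in\mathbb F_p[\![s]\!]).
$$
Choose the coefficients of $y_2,\dots,y_c$ independently and uniformly at random. For fixed $q$ the series $y_{i,q,w}$ $(i\ge2)$ are independent and have no atoms. Almost surely, each of them avoids the countable algebraic closure of the field generated by $s$ and the preceding ones. We may therefore assume that they are algebraically independent over $k(s)$ for each $q$. Let $K_q$ be the field that they generate over $k(s)$. Then $K=K_1\subseteq K_p\subseteq\cdots$, and we put $K'=\bigcup_qK_q$.

A $p$-basis of $k$ together with $s$ generates $K'$ over $K'^p$, and it is $p$-independent in $k(\!(s)\!)$. Hence $k(\!(s)\!)/K'$ is separable.

Next we check that $K$ is algebraically closed in $K'$. The extension $K_{pq}/K_q$ is a tower of extensions $E\subseteq E'=E(u_0,\dots,u_{p-1})$ with $\sum_ws^wu_w^p=y$. Here $E$ is a rational function field over $k$ having $s$ and $y$ among its variables, and $u_1,\dots,u_{p-1}$ are algebraically independent over $E$. Suppose that $a\in E'\setminus E$ is algebraic over $E$. As $E'\subseteq E^{1/p}(u_1,\dots,u_{p-1})$, we have $a^p\in E$, and comparing degrees gives $E'=E(a)(u_1,\dots,u_{p-1})$. From $u_0=y^{1/p}-\sum_{w>0}s^{w/p}u_w$ we get $y^{1/p},s^{1/p}\in E(a)$. This is impossible, since $[E(a):E]=p$.

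Now let $P$ be the Picard scheme of $X$. As $X$ has a rational point, $P(E)=\Pic X_E$ for every field $E\supseteq K$. As $X$ is smooth, each reduced component of $P_{\overline K}$ is isomorphic to an abelian variety; see \cite{Kl} for both facts. A $K'$-point of $P$ is defined over some $K_q$. Solving the displayed equations for the $y_{i,q,0}$ embeds $K_q$, over $K$, in the rational function field over $\overline K$ in the $y_{i,q,w}$ with $w>0$. Every rational map from an affine space to an abelian variety is constant. So the image of our point in $P$ is closed. Its residue field is algebraic over $K$ and lies in $K'$, and hence equals $K$.
\end{proof}

\section{Proofs of the main results}

Put $H=\langle8,9,\dots,14\rangle$. Its gaps are $1,\dots,7,15$, so $H$ is symmetric and $k[H]$ is Gorenstein. The ring $k[H]/(t^8)$ has basis $1,t^9,\dots,t^{14},t^{23}$, and the span of $t^9,t^{10},t^{11}$ has square zero. Thus $k[H]$ is admissible when $k$ is not algebraic over a finite field.

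\begin{proof}[Proof of Corollary \ref{tensor}]
The ring $A$ is Gorenstein, and its length is its embedding dimension plus two. Such rings are AB by \cite[Section 3]{HJ}. By Theorem \ref{key} and Matlis duality, $A\otimes A$ fails $\ee$, so it is not AB.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Each ring below is obtained from $S=G\otimes G$, with $G$ admissible, by flat local extensions and quotients by regular sequences. So it fails the four conditions, as does its completion, by Corollary \ref{square} and Lemma \ref{known}. By excellence, having an isolated singularity passes to the completion.

For $d=1$ in (3), take $G=k[H]$ and the ring $k[8H+17H]$ of Lemma \ref{cut}(2). In all other cases take $G$ as in Lemma \ref{lg}, of dimension $e>d$. The ring $Q_d$ of Lemma \ref{cut}(1) proves (3), and by Proposition \ref{lef} it proves (2).

It remains to prove (1). Put $c=2e-d+1$. This exceeds $e$, which bounds the dimension of the nonsmooth locus of $\spec S$ and of its projective closure $Y=\Proj S[z]$. For $\ff=(f_1,\dots,f_c)\in(S_1\oplus S_2)^c$, let $F_i\in S[z]_2$ be the homogenization of $f_i$. Put $K=k(y_1,\dots,y_c)$. We claim that $\ff$ can be chosen so that:
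\begin{enumerate}[\rm(i)]
\item $\spec S/(\ff)\setminus\{\m\}$ is smooth and irreducible of dimension $d-1$;
\item $X=V(F_1-y_1z^2,\dots,F_c-y_cz^2)\subseteq Y_K$ is smooth and geometrically integral of dimension $d-1$;
\item the quadratic parts of the $f_i$ form a regular sequence and have a common $k$-rational zero in $\Proj S$.
\end{enumerate}
The space $S_1\oplus S_2$ defines an immersion of $\spec S\setminus\{\m\}$ in projective space, and $S[z]_2$ embeds $Y$. Since $d-1\ge1$, Bertini's theorems \cite[\S6]{Jo} give (i), (ii) and the first half of (iii) on a dense open set of tuples $\ff$. The pairs consisting of a tuple and a common zero of its quadratic parts form a vector bundle over the rational variety $\Proj S$. Its $k$-points are dense, and it surjects onto the space of tuples because $c\le2e-1$. The claim follows.

By (i), $\ff$ is a regular sequence in $S_\m$, and the Cohen--Macaulay ring $S_\m/(\ff)$ is a domain with an isolated singularity. Take $\cV$, $s$ and $K'$ from Lemma \ref{dvr}, and set
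$$
R=(S\otimes\cV)_{(\m,s)}/(f_1-y_1,\dots,f_c-y_c).
$$
The ring $(S\otimes\cV)_{(\m,s)}$ is Gorenstein of dimension $2e+1$ and flat over $S_\m$, and $s,f_1-y_1,\dots,f_c-y_c$ is a regular sequence in it. So $R$ is Gorenstein of dimension $d$ with residue field $k$, the element $s$ is regular on $R$, and $R/(s)=S_\m/(\ff)$. In particular, $R$ is a domain and $s$ is a prime element. Being essentially of finite type over $\cV$, the ring $R$ is excellent.

The open set $z\ne0$ of $X$ is the spectrum of $\Gamma=S\otimes_{k[y_1,\dots,y_c]}K$, where $y_i$ acts on $S$ as $f_i$. This is a localization of $S$, so $\Pic\Gamma=0$. By (ii), the ring $\Gamma'=\Gamma\otimes_KK'$ is a regular domain, and $\Pic X_{K'}\to\Pic\Gamma'$ is surjective. By (iii), $X$ has a rational point, so $\Pic X\to\Pic X_{K'}$ is surjective by Lemma \ref{dvr}. The composite factors through $\Pic\Gamma$. Hence $\Pic\Gamma'=0$, and $\Gamma'$ is factorial.

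Now $R[1/s]$ is a localization of $\Gamma'$, so it is regular and factorial. Nagata's criterion shows that $R$ is factorial. Finally, $R$ is regular at each nonmaximal prime containing $s$, because $R/(s)$ is.
\end{proof}

\begin{proof}[Proof of Corollary \ref{sharp}]
For $d\ge4$ use Theorem \ref{main}(2). For $d=3$, start with the ring $Q_4$ in its proof. By the Noether--Lefschetz theorem \cite{RS}, a very general hypersurface section of large degree of the smooth complex threefold $\Proj Q_4$ is smooth and has the same Picard group. Proposition \ref{lef} and Lemma \ref{known} then apply to the corresponding quotient of $Q_4$.

A local unique factorization domain of dimension at most one is regular. A complete one of dimension two with residue field $\mathbb C$ is regular or isomorphic to $\mathbb C[\![x,y,z]\!]/(x^2+y^3+z^5)$ by \cite[Theorem 25.1]{Li}. These rings are complete intersections, and hence AB \cite{HJ}.
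\end{proof}

\begin{proof}[Proof of Theorem \ref{trmain}]
By Lemma \ref{known}, the only homological point to check is that $R$ fails $\TR$.

We begin with a construction for all $d$. If $d=1$, let $G=k[H]$, let $Q$ be the localization of $k[8H+17H]$, let $r=2$, and let $g\in Q$ be an odd power of $t$. If $d\ge2$, take $G$ as in Lemma \ref{lg} with $e>d$. In the notation of Lemma \ref{cut}(1), let $Q$ be the localization of $Q_d$, let $g=f_{2e-d+1}$, and let $r\ge2$ be invertible in $k$.

In both cases $Q'=Q[u]/(u^r-g)$ is a local ring with an isolated singularity, and its completion is a domain. Indeed, for $d=1$ it is a localized numerical semigroup ring in $t^{1/2}$. For $d\ge2$, it is \'etale over $Q$ where $u\ne0$, and $Q'/(u)=Q/(g)$ has an isolated singularity; so $Q'$ and its completion are normal.

The ring $A$ is a quotient of $Q$. Let $T$ be the quotient of $Q$ by a system of parameters annihilating $A$, and let $J$ be the $\m$-primary ideal of Proposition \ref{link}(2) for $D=A$. The subring
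$$
R=Q+JQ'=Q\oplus Ju\oplus\cdots\oplus Ju^{r-1}
$$
of $Q'$ fails $\TR$ by that proposition. It has the same punctured spectrum as $Q'$, and $\widehat R\subseteq\widehat{Q'}$. So $R$ is as required, and it is Cohen--Macaulay when $d=1$.

Now let $2\le d\le4$. We take a general link of the diagonal, following Peskine and Szpiro \cite{PS}. Keep $G$ as in Lemma \ref{lg}, and let $I$ be the kernel of $S\to G$. It is generated by linear forms, and $V(I)$ lies in the smooth locus of $\Proj S$. Let $S'$ be the quotient of $S$ by $e-d$ general linear forms, and put $D=S'/IS'$. These forms are a regular sequence on both $S$ and $G$. The scheme $\Delta=\Proj D$ is smooth of dimension $d-1$. The scheme $Y=\Proj S'$ has dimension $e+d-1$, and it is smooth outside a closed set $Z$ of dimension $d-1<e$ that is disjoint from $\Delta$.

The quadrics in $I$ give a very ample linear system on the blow-up of $Y$ along $\Delta$. By Bertini's theorem, $e$ general members $g_1,\dots,g_e$ cut out a nonempty smooth subscheme $X$ of the blow-up, of pure dimension $d-1$. It misses $Z$ and has no component inside the exceptional divisor.

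The differentials of the $g_i$ are general sections of the twisted conormal bundle of $\Delta$, which has rank $e$ and is generated by $I_2$. The locus where they have corank at least $j$ therefore has codimension at least $j^2$ in $\Delta$. As $\dim\Delta\le3$, the corank is at most one everywhere, and it is zero generically. The fiber of $X\to Y$ over a point of $\Delta$ is the linear subspace of $\mathbb P^{e-1}$ defined by these differentials, so it is empty or a reduced point. Hence the proper map $X\to Y$ is a closed immersion.

Put $T=S'/(g_1,\dots,g_e)$. Then $\Proj T$ is $\Delta\cup X$ as a set, and it is generically smooth. So $g_1,\dots,g_e$ is a regular sequence and $T$ is reduced. It follows that $T/(0:_TI)$ is the homogeneous coordinate ring of $X$. Its localization $R$ has an isolated singularity. By Proposition \ref{link}(1), it is Cohen--Macaulay of dimension $d$ and fails $\TR$. As $d\ge2$, both $R$ and $\widehat R$ are normal domains.
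\end{proof}

\begin{proof}[Proof of Theorem \ref{anyfield}]
If $d=1$, let $G=k[t^3,t^4,t^5]$ and $B=G/(t^3)$. If $d\ge2$, let $G$ be defined by the $2$-minors of a generic $2\times n$ matrix $(x_{ij})$ with $n>d$. Then $G$ is Cohen--Macaulay of dimension $n+1$, and $\Proj G=\mathbb P^1\times\mathbb P^{n-1}$. In this case let $B$ be the quotient of $G$ by the system of parameters $x_{21}$, $x_{1n}$, $x_{1j}-x_{2,j+1}$ $(1\le j<n)$. Either way, $B=k\oplus V$ with $V^2=0$ and $\dim_kV\ge2$.

Put $S=G\otimes G$, and take $N$ from Proposition \ref{short}. Lemma \ref{change}(1) gives $q_S(B,N)=\dim S+1$. So the $(\dim S)$th syzygy $M$ of $B$ over $S$ is maximal Cohen--Macaulay, and $q_S(M,N)=1$.

Lemma \ref{cut} provides a regular sequence $\ff$ annihilating $N$ such that $R=S_\m/(\ff)$ and $\widehat R$ are $d$-dimensional domains with an isolated singularity. For $d=1$ we take $(a,b)=(3,7)$, which gives the semigroup $\langle9,12,15,28,35\rangle$. The $R$-module $\overline M=M/\ff M$ has depth $d$, and $\Tor^R(\overline M,N)\cong\Tor^S(M,N)$.

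Let $L$ be the first syzygy of $N$ over $R$. Then $\depth L\ge1$ and $\Tor_{>0}^R(\overline M,L)=0$. On the other hand, $\overline M\otimes_RL$ contains the nonzero module $\Tor_1^R(\overline M,N)$, which has finite length. Therefore
$$
\depth(\overline M\otimes_RL)=0<\depth\overline M+\depth L-\depth R.
$$
The completions of $\overline M$ and $L$ give the same inequality over $\widehat R$.
\end{proof}

Two cases remain outside the reach of these methods. The proof of Theorem \ref{key} needs a nontrivial valuation on a subfield of $k$, and the smoothness of a general link is guaranteed only when $\dim\Delta\le3$.

\begin{ques}
\begin{enumerate}[\rm(1)]
\item Is there a Gorenstein local ring failing $\ab$ whose residue field is algebraic over a finite field?
\item Is there a complete Cohen--Macaulay isolated singularity of dimension at least five failing $\TR$?
\end{enumerate}
\end{ques}

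\end{document}
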